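\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ee}{\varepsilon}
\newcommand{\hmu}{\widehat{\mu}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Counting Garsia numbers and locating their limit points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three explicit families contain almost all monic integer
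polynomials with constant term $\pm2$ and no root in the closed unit disc.
We deduce that the number of such polynomials of degree at most $X$ is
asymptotic to $10X^3/9$, and we find the minimal and maximal orders of
their number in a given degree. We also show that, outside any disc
$|z|<r$ with $r>1$, their roots have only finitely many limit points.
Two applications are given at the end.
\end{abstract}

\maketitle

\section{Introduction}

Let $d$ be a positive integer and let $P\in\bZ[z]$ be monic of degree $d$.
We call $P$ a \textsl{Garsia polynomial} if $P(0)=\pm2$ and each of its
roots has absolute value greater than $1$. These roots, real or not, are
the \textsl{Garsia numbers}. Such a polynomial is irreducible, because
the constant term of any non-constant monic factor has absolute value at
least $2$. We denote by $N(d)$ the number of Garsia polynomials of
degree $d$.

Garsia \cite{Ga} proved in 1962 that the Bernoulli convolution with
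parameter $1/\theta$ is absolutely continuous whenever $\theta\in(1,2)$
is one of these numbers. The same polynomials occur as the characteristic
polynomials of expanding integer matrices of determinant $\pm2$, and so
they govern self-affine tiles with two digits and the associated Haar
bases \cite{LW,ZP}. The order of growth of $N(d)$ has been an open
problem, the best known estimates being the following.

\begin{theorem}[Zaitseva--Protasov, Dubickas]
There is a constant $c>0$ such that, for each large enough $d$,
\[
  c\,d^2\le N(d)\le \exp\big(11(2d)^{2/3}(\log 2d)^{4/3}\big).
\]
\end{theorem}

The lower bound comes from explicit series of polynomials found by
Zaitseva and Protasov \cite{ZP}. They derived an exponential upper bound
from the work of Dubickas and Konyagin \cite{DK} on polynomials of bounded
Mahler measure, and Dubickas \cite{Du} improved it to the one above. In
another direction, Hare and Panju \cite{HP} computed the Garsia numbers of
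degree at most $40$ and studied their limit points. They showed that the
positive root of $z^m-z^n-1$ is a limit point of real Garsia numbers for
any $m>n\ge1$, and that exactly two limit points exceed $\sqrt2$. Their
algorithm does not apply below $\sqrt2$, where the structure of the set
was left open.

Our first result settles the counting problem.

\begin{theorem}
\label{thm:count}
For $X\ge2$, we have
\begin{equation}
\label{eq:mean}
  \sum_{d\le X}N(d)=\frac{10}{9}X^3+\cO\big(X^2(\log X)^2\big).
\end{equation}
Moreover, for $d\ge3$, we have
\begin{equation}
\label{eq:pointwise}
  d^2\ll N(d)\ll d^2\log\log d,
\end{equation}
and each of these two orders of magnitude is attained for infinitely
many $d$.
\end{theorem}

This follows from a description of almost all Garsia polynomials. To state
it, we call \textsl{signed monomial} any monomial $\pm x^n$ with $n\ge1$,
and we set
\begin{align*}
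 \Phi_1(u,v,w)&=1+\frac{u}{1-u}+\frac{v}{1-v}+\frac{w}{1-w},\\
 \Phi_2(u,v,w)&=\frac{(1+u)(1+v)}{1-uv}+\frac{w}{1-w},\\
 \Phi_3(u,v,w)&=\frac{(1+u)(1+v)(1+w)+uvw}{1-uvw}.
\end{align*}
We say that a monic polynomial $P$ of degree $d$ with $P(0)\neq0$ is
\textsl{regular} if $P^*(x)=x^dP(1/x)$ is the numerator, in lowest terms,
of $\Phi_i(u,v,w)$ for some $i\in\{1,2,3\}$ and some signed monomials
$u,v,w$. Our main result reads as follows, with $\sigma(d)$ denoting the
sum of the divisors of $d$.

\begin{theorem}
\label{thm:structure}
Each regular polynomial is a Garsia polynomial. The number of Garsia
polynomials of degree $d$ which are not regular is $\cO(\sigma(d))$.
\end{theorem}

The proof also gives enough control on the remaining polynomials to
describe the limit points.

\begin{theorem}
\label{thm:limit}
There is a finite set $\cE$ of monic polynomials of $\bZ[z]$ with the
following property. A complex number of absolute value greater than $1$
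is a limit point of the set of Garsia numbers if and only if it is a
root of
\begin{enumerate}[label=\rm(\roman*)]
\item a trinomial $z^m\pm z^n\pm1$ with $m>n\ge1$, or
\item a polynomial $E(z^a)$ with $E\in\cE$ and $a\ge1$.
\end{enumerate}
In particular, for each $r>1$, there are only finitely many limit points
of absolute value at least $r$.
\end{theorem}

The last assertion follows at once from the first. If a trinomial as in
(i) has a root $z$ with $|z|\ge r$, then $1\le r^{-1}+r^{-m}$, which bounds
$m$. If $E(z^a)=0$ with $|z|\ge r$, then $E$ has a root of absolute value
at least $r^a$, which bounds $a$.

\begin{remark}
We obtain $\cE$ by compactness. We have not determined it, and we do not
know whether (ii) yields any point not already given by (i). The method is
specific to the constant term $\pm2$, and does not treat the larger
constant terms also considered in \cite{Du}.
\end{remark}

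We attach to each Garsia polynomial a positive measure of mass $3$ on the
unit circle with integer Fourier coefficients. This uses the classical
passage from $P$ to $P\pm P^*$. In the same way, McKee and Smyth \cite{MS}
encode by single polynomials the interlacing pairs of cyclotomic
polynomials classified by Beukers and Heckman \cite{BH}; those pairs
correspond to measures of mass $2$. For mass $3$, we rely on the theory of
measures with integer Fourier coefficients, which goes back to Helson
\cite{He} and Cohen \cite{Co}, in the uniform version of Green and Sanders
\cite{GS}.

Section~\ref{sec:notation} sets up the correspondence with measures. In
Section~\ref{sec:patterns}, we decompose these measures into pieces coming
from finitely many positive definite functions, and we classify those
functions which have maximal rank. Theorems \ref{thm:structure},
\ref{thm:count} and \ref{thm:limit} are then proved in Sections
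\ref{sec:structure}, \ref{sec:count} and \ref{sec:limit}. The last section
deals with real Garsia numbers and with self-affine sets.

\section{Notation, measures and regular polynomials}
\label{sec:notation}

The notations $f=\cO(g)$ and $f\ll g$ both mean that $|f|\le cg$ for an
absolute constant $c>0$. We denote by $\bT$ the unit circle, by $\lambda$
its Haar probability measure, and by $\nu_n$ the uniform probability
measure on the $n$-th roots of unity. We set $\omega=e^{2\pi i/3}$.

Let $\cM$ be the set of positive measures $\mu$ on $\bT$ of total mass $3$
whose Fourier coefficients $\hmu(j)=\int z^{-j}\,d\mu(z)$ are all integers.
Since these are real, such a measure is invariant under complex
conjugation. For $\mu\in\cM$ and $|x|<1$, we define
\[
  F_\mu(x)=1+\sum_{j\ge1}\hmu(j)x^j,
\]
so that
\begin{equation}
\label{eq:herglotz}
  1+2F_\mu(x)=\int_\bT\frac{z+x}{z-x}\,d\mu(z).
\end{equation}
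When $\mu$ has finite support, $F_\mu$ is a rational function whose poles
are simple and are the points of that support.

\begin{lemma}
\label{lem:bijection}
There is a bijection between the Garsia polynomials $P$ of degree $d$ and
the measures $\mu\in\cM$ whose support has $d$ elements, under which $P^*$
is the numerator of $F_\mu$ in lowest terms. The support of such a measure
consists of roots of unity.
\end{lemma}

\begin{proof}
Let $P$ be a Garsia polynomial of degree $d$. Choose $Q=\pm P$ with
$Q(0)=2$, and set $U=Q-P^*$. The quotient $B=P^*/Q$ is a Blaschke product
of degree $d$ with $B(0)=1/2$, so it takes the value $1$ at $d$ distinct
points of $\bT$. The function
\[
  \frac{1+B}{1-B}=1+2\frac{P^*}{U}
\]
has positive real part in the unit disc, is purely imaginary on $\bT$ away
from these $d$ poles, and equals $3$ at the origin. Thus it is given by the
integral in \eqref{eq:herglotz} for a positive measure $\mu$ of mass $3$
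whose support is the set of poles. As $U(0)=1$, we have
$P^*/U\in\bZ[[x]]$. So $\mu\in\cM$ and $F_\mu=P^*/U$, this fraction being
in lowest terms.

Conversely, suppose that $\mu\in\cM$ has support $S$ with $|S|=d$. Set
$U=\prod_{\zeta\in S}(1-x/\zeta)$ and $R=UF_\mu$. By Fatou's lemma on
rational power series with integer coefficients \cite[Chapter~I]{Sa}, we
have $U\in\bZ[x]$, hence $R\in\bZ[x]$. The leading coefficient $\eta$ of
$U$ is then $\pm1$, and $S$ consists of roots of unity by Kronecker's
theorem. By \eqref{eq:herglotz} we have $F_\mu(\infty)=-2$, so $R$ has
degree $d$ and leading coefficient $-2\eta$. The integral in
\eqref{eq:herglotz} has real part $\le0$ for $|x|\ge1$, $x\notin S$, and
$R$ does not vanish on $S$. So all roots of $R$ lie in the open unit disc,
and $P=x^dR(1/x)$ is a Garsia polynomial. Finally, the symmetry of $\mu$
gives $F_\mu(1/x)=-1-F_\mu(x)$ and $x^dU(1/x)=\eta U(x)$, whence
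$P=-\eta(R+U)$. Thus $Q=R+U$, and the two constructions are inverse to
each other.
\end{proof}

For a signed monomial $t$, we set $Z_t=\{z\in\bT\,;\,t(z)=1\}$ and we
denote by $h_t$ the uniform probability measure on $Z_t$.

\begin{lemma}
\label{lem:regular}
Let $u,v,w$ be signed monomials of degrees $a,b,c$, and let
$g=\gcd(a,b,c)$. The measures
\begin{gather*}
  \mu_1=h_u+h_v+h_w,\qquad \mu_2=|1+u|^2h_{uv}+h_w,\\
  \mu_3=|1+u+uv|^2h_{uvw}
\end{gather*}
belong to $\cM$ and satisfy $F_{\mu_i}=\Phi_i(u,v,w)$. The support of
$\mu_i$ has $d=a+b+c-\delta_i$ elements, where
\begin{align*}
 \delta_1&=e_1\gcd(b,c)+e_2\gcd(a,c)+e_3\gcd(a,b)-e_4g,\\
 \delta_2&=e_1\gcd(a,b)+e_2\gcd(a+b,c)-e_3g,\\
 \delta_3&=2e_1g,
\end{align*}
with coefficients $e_j\in\{0,1\}$ depending on $i,u,v,w$. In each case,
we have $a+b+c\le3d$.
\end{lemma}

\begin{proof}
If $q$ is $1$ or a signed monomial with $\deg q<\deg t$, then
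\[
 \sum_{j\ge0}\widehat{qh_t}(j)x^j=\frac{q(x)}{1-t(x)}.
\]
This yields the first assertion, because $|1+u|^2=2+u+v$ on $Z_{uv}$ and
$|1+u+uv|^2=3+u+v+w+uv+vw+wu$ on $Z_{uvw}$.

The three supports are
\[
 Z_u\cup Z_v\cup Z_w,\qquad (Z_{uv}\setminus Y)\cup Z_w,\qquad
 Z_{uvw}\setminus Y',
\]
where $Y\subseteq Z_{uv}$ is defined by $u=v=-1$, and
$Y'\subseteq Z_{uvw}$ is the union of the two conjugate sets defined by
$u=v=w=\omega$ and $u=v=w=\bar\omega$. A system of equations
$z^{n_j}=\zeta_j$ has either no solution or $\gcd(n_1,n_2,\dots)$
solutions, so the formulas for $\delta_i$ follow by inclusion and
exclusion. Finally, we have $a,b,c\le d$ in the first case, $c\le d$ and
$a+b\le2d$ in the second, and $\delta_3\le2(a+b+c)/3$ in the third.
\end{proof}

These two lemmas prove the first assertion of
Theorem~\ref{thm:structure}. For the second, we need the following
consequence of \cite[Theorem~1.3]{GS}.

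\begin{theorem}[Green--Sanders]
\label{thm:GS}
There is an absolute constant $L_0$ with the following property. Let $G$
be a finite abelian group, and let $f\colon G\to\bZ$ be a linear
combination $\sum c_\chi\chi$ of characters of $G$ with
$\sum|c_\chi|\le3$. Then $f$ is a sum of at most $L_0$ functions
$\pm\mathbf 1_C$, where each $C$ is a coset of a subgroup of $G$.
\end{theorem}

If $\mu\in\cM$ has finite support, then $\hmu$ is periodic by
Lemma~\ref{lem:bijection}, and Theorem~\ref{thm:GS} applies to it on a
finite quotient of $\bZ$. Since the Fourier transform of $z^k\nu_n$ is
the indicator function of $k+n\bZ$, we obtain
\begin{equation}
\label{eq:GS}
  \mu=\sum_{t=1}^L\pm z^{k_t}\nu_{n_t}
  \quad\text{with}\quad L\le L_0\quad\text{and}\quad 0\le k_t<n_t.
\end{equation}

\section{Decomposition into patterns}
\label{sec:patterns}

A \textsl{pattern} is a pair $(A,s)$, where $A$ is a finitely generated
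abelian group and $s\colon A\to\bZ$ is a non-zero positive definite
function whose support is finite and generates $A$. Positive definiteness
amounts to $\sum_\alpha s(\alpha)\chi(\alpha)\ge0$ for each unitary
character $\chi$ of $A$. The \textsl{mass} of the pattern is the positive
integer $s(0)$, and its \textsl{rank} is that of $A$. A
\textsl{realization} of the pattern is a measure
\[
  \Big(\sum_{\alpha\in A}s(\alpha)z^{\varphi(\alpha)}\Big)\nu_n,
\]
where $n\ge1$ and $\varphi\colon A\to\bZ/n\bZ$ is a homomorphism which is
injective on $A_{\rm tors}\cup\supp s$. This is a positive measure of mass
$s(0)$. Our key result is the following.

\begin{theorem}
\label{thm:patterns}
There is a finite set $\cP$ of patterns such that each $\mu\in\cM$ with
finite support is of one of the following kinds:
\begin{enumerate}[label=\rm(\alph*)]
\item one of the measures of Lemma~\ref{lem:regular};
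\item the sum of a measure $h_w$ and of a realization of a pattern from
  $\cP$ of mass $2$ and rank $0$;
\item a realization of a pattern from $\cP$ of mass $3$ and rank at
  most $1$.
\end{enumerate}
\end{theorem}

The terms in \eqref{eq:GS} are not positive measures. The first step is to
regroup them into positive ones.

\begin{lemma}
\label{lem:finite}
There is a finite set $\cP$ of patterns such that each $\mu\in\cM$ with
finite support is a sum of realizations of patterns from $\cP$.
\end{lemma}

\begin{proof}
Up to isomorphism, there are countably many patterns; enumerate them. If
the lemma fails, we can choose for each $i\ge1$ a measure
$\mu^{(i)}\in\cM$ with finite support which is not a sum of realizations
of the first $i$ patterns. Write it in the form \eqref{eq:GS}, with $k_t$
and $n_t$ depending on $i$. Passing to a subsequence, we may assume that
$L$ and the signs are constant, and that each ratio $n_t/n_{t'}$ either is
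constant or takes each value for finitely many $i$ only.

We group together the indices whose ratios are constant. If $n$ is the
least common multiple of the $n_t$ in one group, then $n/n_t$ is constant
and
\[
 \nu_{n_t}=\sum_{0\le j<n/n_t}z^{jn_t}\nu_n.
\]
After a change of notation, we thus obtain
\[
  \mu^{(i)}=\sum_{\ell=1}^r p_\ell\,\nu_{n_\ell}
  \quad\text{where}\quad
  p_\ell=\sum_{t=1}^{L_\ell}\ee_{\ell,t}z^{k_{\ell,t}}.
\]
Here $r$, the $L_\ell$ and the signs $\ee_{\ell,t}$ do not depend on $i$,
and
\begin{equation}
\label{eq:gcd}
  \lim_{i\to\infty}\frac{\gcd(n_\ell,n_{\ell'})}{\max(n_\ell,n_{\ell'})}=0
  \qquad(\ell\neq\ell').
\end{equation}

Fix $\ell$, and consider the homomorphism
$\bZ^{L_\ell}\to\bZ/n_\ell\bZ$ which maps the $t$-th basis vector to
$k_{\ell,t}$. By a diagonal argument, we may assume that each vector of
$\bZ^{L_\ell}$ either lies in its kernel for all large $i$, or lies outside
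for all large $i$. The vectors of the first kind form a finitely generated
subgroup $K$. So, for large $i$, we get a homomorphism
\[
  \varphi\colon A=\bZ^{L_\ell}/K\longrightarrow\bZ/n_\ell\bZ,
\]
and it is eventually injective on any given finite subset of $A$. Let
$s(\alpha)$ be the sum of the $\ee_{\ell,t}$ over those $t$ for which the
$t$-th basis vector has image $\alpha$ in $A$. The function $s$ does not
depend on $i$, and we have $p_\ell=\sum s(\alpha)z^{\varphi(\alpha)}$ on
the $n_\ell$-th roots of unity.

We claim that $s$ is positive definite. Let $\Delta(\xi)$ denote the
distance from $\xi\in\bC$ to $[0,\infty)$, and let
$L'=\max(L_1,\dots,L_r)$. If $\zeta^{n_\ell}=1$, then the inequalities
$\mu^{(i)}(\{\zeta\})\ge0$ and $|p_{\ell'}(\zeta)|\le L'$ give
\[
  \frac{\Delta(p_\ell(\zeta))}{n_\ell}
  \le\min\Big(\frac{L'}{n_\ell},\ \sum_{\ell'}\frac{L'}{n_{\ell'}}\Big)
  \le\sum_{\ell'}\frac{L'}{\max(n_\ell,n_{\ell'})},
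\]
where the sums run over the indices $\ell'\ne\ell$ with
$\zeta^{n_{\ell'}}=1$. Summing over $\zeta$ and using \eqref{eq:gcd}, we
find that $\int\Delta(p_\ell)\,d\nu_{n_\ell}$ tends to $0$. Now let
$f\colon A\to\bC$ have finite support. For large $i$, we have
\[
  \sum_{\alpha,\beta}s(\alpha-\beta)\overline{f(\alpha)}f(\beta)
  =\int\Big|\sum_\alpha f(\alpha)z^{\varphi(\alpha)}\Big|^2
    p_\ell\,d\nu_{n_\ell}.
\]
The left side is independent of $i$, while the distance from the right
side to $[0,\infty)$ tends to $0$. This proves the claim.

If $s=0$, the term $p_\ell\nu_{n_\ell}$ vanishes for large $i$. Otherwise,
after replacing $A$ by the subgroup generated by $\supp s$, that term is a
realization of the fixed pattern $(A,s)$ for large $i$. As this applies to
each $\ell$, it contradicts the choice of $\mu^{(i)}$.
\end{proof}

The second step bounds the rank in terms of the mass, and describes the
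case of equality.

\begin{lemma}
\label{lem:rank}
A pattern of mass $m\le3$ has rank at most $m-1$. If its rank is $m-1$,
then each of its realizations has the form
\[
  h_u,\qquad |1+u|^2h_{uv}\qquad\text{or}\qquad |1+u+uv|^2h_{uvw}
\]
according as $m=1$, $2$ or $3$, for some signed monomials $u,v,w$.
\end{lemma}

\begin{proof}
Recall that, if a positive definite function $e$ satisfies
$e(0)=|e(\alpha)|=1$, then $e(\alpha+\beta)=e(\alpha)e(\beta)$ for all
$\beta$. Thus an integer valued positive definite function with $e(0)=1$
is a character with values $\pm1$ of some subgroup, extended by zero. So a
pattern of mass $1$ has rank $0$. The Fourier transform of any of its
realizations is a character with values $\pm1$ of a subgroup $a\bZ\neq0$,
which means that the realization is some $h_u$.

\smallskip
\noindent\textsl{Preliminaries.}
From now on, let $(A,s)$ have mass $m\le3$ and rank $r\ge1$. Write
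$A=\bZ^r\times B$ with $B$ finite. For $j\in\bZ^r$ and a character $\chi$
of $B$, set
\[
 s_j=s_j(\chi)=\sum_{b\in B}s(j,b)\chi(b).
\]
Then $p(y)=\sum_js_jy^j$ is non-negative on $\bT^r$ for each $\chi$. Let
$J$ be the projection of $\supp s$ to $\bZ^r$, and let $\bE$ denote the
mean over $\chi$. Fourier inversion gives
\begin{equation}
\label{eq:means}
  \bE s_0=m\qquad\text{and}\qquad
  \bE|s_j|\ge\max_b|s(j,b)|\ge1\quad(j\in J).
\end{equation}
Suppose that $\bE|s_j|=1$, and choose $b$ with $\ee=s(j,b)\neq0$. Then
$\ee=\pm1$, and $\ee\overline{\chi(b)}s_j\ge0$ for all $\chi$. So the
function $e(b')=\ee s(j,b+b')$ is positive definite with $e(0)=1$, and it
is a character of a subgroup $B_0$ of $B$. In that case, we have
\begin{equation}
\label{eq:equality}
  s_j=\ee\chi(b)\,\tilde e\quad\text{where}\quad
  \tilde e=\sum_{b'\in B_0}e(b')\chi(b')\in\{0,|B_0|\}.
\end{equation}

For a subgroup $\Gamma$ of $\bZ^r$ and a coset $C$ of $\Gamma$, set
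$p_C=\sum_{j\in C}s_jy^j$. Then $p_C(y)$ is a Fourier coefficient of the
non-negative function $\tau\mapsto p(\tau y)$ on the annihilator of
$\Gamma$ in $\bT^r$, and $p_\Gamma(y)$ is its mean. Therefore
\begin{equation}
\label{eq:domination}
  |p_C|\le p_\Gamma\quad\text{on }\bT^r.
\end{equation}

Choose $j_1,\dots,j_r\in J$ for which $|\det(j_1,\dots,j_r)|$ is maximal.
By Cramer's rule, the coordinates of each $j\in J$ in this basis of
$\bR^r$ lie in $[-1,1]$. Taking $\Gamma=\bZ j_1$, the inequality
$p_\Gamma\ge0$ yields
\begin{equation}
\label{eq:rank1}
  s_0\ge2|s_{j_1}|.
\end{equation}

\smallskip
\noindent\textsl{First case: $r\ge2$.}
By maximality, $j_1+j_2$ and $j_1-j_2$ are not both in $J$. As $J=-J$, we
may assume that $j_1-j_2\notin J$. Take $\Gamma=\bZ j_1+\bZ j_2$ and
$(q_1,q_2,q_3)=(s_{j_1},s_{j_2},s_{-j_1-j_2})$. The inequality
$p_\Gamma\ge0$ says that
\[
  s_0+2\re(q_1y_1+q_2y_2+q_3y_3)\ge0
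\]
for all $y_1,y_2,y_3\in\bT$ with $y_1y_2y_3=1$. Put
$q=|q_1|+|q_2|+|q_3|$. If some $q_k$ vanishes, the other two variables are
free, and we get $s_0\ge2q$. Otherwise, we can give to the three numbers
$q_ky_k$ a common argument $\theta$, subject only to
$3\theta\equiv\arg(q_1q_2q_3)$ modulo $2\pi$. One of the three choices has
$\cos\theta\le-1/2$, with strict inequality unless $q_1q_2q_3>0$. So
$s_0\ge q$, with equality only if $q=0$ or $q_1q_2q_3>0$.

We now average over $\chi$ and use \eqref{eq:means}. If $j_1+j_2\notin J$,
we get $m\ge4$, against the hypothesis. Thus $j_1+j_2\in J$ and
$m\ge\bE q\ge3$. It follows that $m=3$, that $\bE|q_k|=1$ for each $k$,
and that $s_0=q$ for each $\chi$. In particular $q_1,q_2,q_3$ vanish at
the same characters. By \eqref{eq:equality}, each $|q_k|$ is constant on
its support, and so these three functions of mean $1$ are equal to the
same $\tilde e$. Since $q_1q_2q_3\ge0$, we conclude that
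\begin{equation}
\label{eq:hexagon}
  p_\Gamma=\tilde e\,|1+U+UV|^2,
\end{equation}
where $U=\pm\chi(b_1)y^{j_1}$ and $V=\pm\chi(b_2)y^{j_2}$ for fixed signs
and fixed $b_1,b_2\in B$.

We claim that $J\subseteq\Gamma$. Otherwise, choose
$j\in J\setminus\Gamma$, taking $j=j_3$ if $r\ge3$, and let $C=j+\Gamma$.
On $J\cap C$, each of the first two coordinates varies by at most $2$, and
one of them varies by at most $1$. When $r=2$, this is because some
coordinate of $j$ is not an integer. When $r\ge3$, this is because the
difference between the second coordinates of $j',j''\in J\cap C$ equals
\[
  \det(j_1,j',j'',j_4,\dots,j_r)/\det(j_1,\dots,j_r).
\]
So, for fixed $\chi$, the polynomial $p_C$ is a monomial times
$f(U)+Vg(U)$ with $\deg f,\deg g\le2$, or times the same expression with
$U$ and $V$ interchanged. The two cases are alike, and we treat the first.
By \eqref{eq:domination} and \eqref{eq:hexagon}, that expression vanishes
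together with its first partial derivatives at $(U,V)=(\omega,\omega)$ and
$(\bar\omega,\bar\omega)$. Thus $g$ and $f$ vanish at $\omega$ and
$\bar\omega$, and the expression is $(1+U+U^2)(c_0+c_1V)$. Its derivative
in $U$ then shows that $c_0+c_1\omega=c_0+c_1\bar\omega=0$. Hence $p_C=0$
for each $\chi$, which contradicts $j\in J$.

So $r=2$, and $p$ itself is given by \eqref{eq:hexagon}. Put
$\alpha_k=(j_k,b_k)$ for $k=1,2$, and consider a realization attached to
$\varphi\colon A\to\bZ/n\bZ$. By the case of mass $1$, the factor
$\tilde e$ turns $\nu_n$ into $h_t$, for a signed monomial $t$ whose degree
$a$ satisfies $\varphi(B_0)=a\bZ/n\bZ$. The realization is therefore
\[
  |1\pm z^k\pm z^l|^2h_t\quad\text{with}\quad
  k=\varphi(\alpha_1),\quad l=\varphi(\alpha_1+\alpha_2).
\]
The support of $s$ contains $B_0$, $\alpha_1$, $\alpha_2$ and
$\alpha_1+\alpha_2$, and $\varphi$ is injective on it. So $0,k,l$ are
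distinct modulo $a$. Using the relation $t=1$ on $Z_t$, and interchanging
$k$ and $l$ if necessary, we may assume that $0<k<l<a$. It then suffices
to define $u,v,w$ by $u=\pm z^k$, $uv=\pm z^l$ and $uvw=t$.

\smallskip
\noindent\textsl{Second case: $r=1$.}
We have $m\ge2$, and there is nothing to prove if $m=3$. If $m=2$, then
\eqref{eq:means} and \eqref{eq:rank1} give $\bE|s_{j_1}|=1$ and
$s_0=2|s_{j_1}|$. For $\Gamma=\bZ j_1$, we get
$p_\Gamma=\tilde e\,|1+U|^2$ with $U=\pm\chi(b_1)y^{j_1}$. For any other
coset $C$, the polynomial $p_C$ is a monomial times a polynomial of degree
at most $1$ in $U$. By \eqref{eq:domination}, the latter has a double zero
at $U=-1$, so it vanishes. Thus $p=\tilde e\,|1+U|^2$. As above, each
realization is $|1\pm z^k|^2h_t$ with $0<k<\deg t$, and so it has the
required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:patterns}]
Decompose $\mu$ as in Lemma~\ref{lem:finite}. The masses of the patterns
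are $(1,1,1)$, $(2,1)$ or $(3)$. By Lemma~\ref{lem:rank}, we are in case
(a) if each pattern of mass $m$ has rank $m-1$, and otherwise we are in
case (b) or (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:structure}}
\label{sec:structure}

It remains to count the measures of kinds (b) and (c) whose support has
$d$ elements. As $\cP$ is finite, we may fix the pattern $(A,s)$. If it
has a realization, then $A_{\rm tors}$ embeds in $\bZ/n\bZ$. So this group
is cyclic, its order $e$ satisfies $n=ea$ for some integer $a$, and it is
mapped onto $a\bZ/n\bZ$ in one of at most $e$ ways.

Suppose first that the rank is $0$. Then the density of the realization is
a polynomial in $z^a$ taken from a finite list. Its support is
$\{z\,;\,z^a\in S\}$, for a non-empty set $S$ of $e$-th roots of unity. In
case (c) we get $d=|S|a$, which leaves $\cO(1)$ measures. In case (b), set
$b=\deg w$ and $g=\gcd(a,b)$. The map $z\mapsto(z^a,z^b)$ takes each of
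its values exactly $g$ times, so
\[
  d=|S|a+b-\kappa g\quad\text{for an integer $\kappa$ with }
  0\le\kappa\le e.
\]
Thus $g$ divides $d$, the integer $a\le d$ is a multiple of $g$, and $b$
is determined by $S$, $g$, $\kappa$ and $a$. This leaves
$\cO(\sum_{g\mid d}d/g)=\cO(\sigma(d))$ measures.

Suppose now that the rank is $1$, so that we are in case (c). The density
is $p(z^k,z^a)$, where $0\le k<ea$ and $p$ is a Laurent polynomial from a
finite list. Let $S\neq\emptyset$ be the set of $e$-th roots of unity
$\zeta$ for which $p(\cdot,\zeta)$ is not identically zero. The number of
zeros of $p$ on $\bT\times S$ is bounded. With $g=\gcd(a,k)$, we deduce
that
\[
  d=|S|a-\kappa g\quad\text{for an integer $\kappa$ with }
  0\le\kappa\ll1.
\]
Again $g$ divides $d$. Once $p$, $g$ and $\kappa$ are chosen, $a$ is
determined and is $\cO(d)$, so there are $\cO(d/g)$ choices for $k$. This
also leaves $\cO(\sigma(d))$ measures.\qed

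\section{Proof of Theorem~\ref{thm:count}}
\label{sec:count}

We have $\sigma(d)\ll d\log\log d$ for $d\ge3$, and
$\sum_{d\le X}\sigma(d)\ll X^2$. So, by Theorem~\ref{thm:structure}, we
only need to count regular polynomials. We keep the notation of
Lemma~\ref{lem:regular}. We say that a triple $(a,b,c)$ of positive
integers is \textsl{free} if none of its entries is a linear combination of
the other two with non-negative integer coefficients.

\begin{lemma}
\label{lem:free}
\begin{enumerate}[label=\rm(\roman*)]
\item If two triples of signed monomials, both with free triples of
degrees, give the same regular polynomial, then they agree up to order.
\item The number of non-free triples is $\cO(X^2(\log X)^2)$ among those
with $a+b+c\le X$, and $\cO(D(\log D)^3)$ among those with $a+b+c=D$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:bijection}, the polynomial determines the series
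$F=\Phi_i(u,v,w)\in\bZ[[x]]$. Each $\Phi_i$ is $1+u+v+w$ plus terms of
higher degree in $u,v,w$. If $(a,b,c)$ is free, it follows that the terms
of degrees $a,b,c$ in $F$ are $u,v,w$. Then $a,b,c$ are the minimal
generators of the semigroup generated by the exponents occurring in $F-1$.
This proves (i).

If $c=ja+kb$ with $j,k\ge0$, then $a+b+c=(j+1)a+(k+1)b$. So, with $\tau$
denoting the divisor function, there are at most
$3\sum_{0<t<D}\tau(t)\tau(D-t)$ non-free triples with sum $D$. Assertion
(ii) now follows from the classical estimates
$\sum_{t\le X}\tau(t)\ll X\log X$ and
$\sum_{t\le D}\tau(t)^2\ll D(\log D)^3$.
\end{proof}

\begin{proof}[Proof of \eqref{eq:mean}]
There are $2X^3/9+\cO(X^2)$ unordered triples of signed monomials with
$a+b+c\le X$. Since $\Phi_1$ and $\Phi_3$ are symmetric, and $\Phi_2$ is
symmetric in its first two arguments, each triple gives the five functions
\[
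 \Phi_1(u,v,w),\ \ \Phi_2(u,v,w),\ \ \Phi_2(v,w,u),\ \ \Phi_2(w,u,v),\ \
 \Phi_3(u,v,w).
\]
As functions of three independent variables, these are distinct, since
their quadratic parts are
\[
 u^2+v^2+w^2,\quad 2uv+w^2,\quad 2vw+u^2,\quad 2wu+v^2,\quad uv+vw+wu.
\]
If two of them become equal as functions of $x$, then two distinct
monomials in the numerator of their difference acquire the same degree.
This puts $(a,b,c)$ on one of finitely many planes, and so it happens for
$\cO(X^2)$ triples. By Lemma~\ref{lem:free}, the triples with $a+b+c\le X$
therefore give $10X^3/9+\cO(X^2(\log X)^2)$ distinct polynomials, all of
degree at most $X$.

By Lemma~\ref{lem:regular}, any other regular polynomial of degree at most
$X$ comes from a triple with
\[
  X<a+b+c\le\min(3X,\,X+3t),
\]
where, after a permutation of $a,b,c$, we have $t=\gcd(a,b)$ or
$t=\gcd(a+b,c)$. Fix $t\le3X$. In the first case, there are $\cO(X^2/t^2)$
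pairs $(a,b)$, and $\cO(t)$ values of $c$ for each. In the second case,
there are $\cO(X/t)$ pairs $(a+b,c)$, and $\cO(X)$ values of $a$ for each.
Summing over $t$ gives $\cO(X^2\log X)$ triples, and \eqref{eq:mean}
follows.
\end{proof}

\begin{proof}[Proof of \eqref{eq:pointwise}]
For the lower bound, take a free triple with $a+b+c=d$. If
$\delta_3\neq0$, there is $z\in\bT$ with $u(z)=v(z)=w(z)=\omega$. Then
$z^{6g}=1$, and the signs of $u,v,w$ are $z^{3a},z^{3b},z^{3c}$. They are
thus determined by $z^{3g}=\pm1$. So, for at least six of the eight choices
of signs, $\Phi_3(u,v,w)$ gives a polynomial of degree $d$. By
Lemma~\ref{lem:free}, we get $N(d)\ge d^2/2-\cO(d(\log d)^3)$. The
polynomials $z^d\pm2$ take care of the small values of $d$.

For the upper bound, we fix $i$ and the coefficients $e_j$, and we count
the triples with $a+b+c-\delta_i=d$ and $a+b+c\le3d$. These conditions
imply that $g$ divides $d$, and they are preserved on dividing $a,b,c,d$ by
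$g$. As $\sum g^{-2}$ converges, we may assume that $g=1$.

If $i=3$, then $a+b+c$ is fixed and there are $\cO(d^2)$ triples.

If $i=1$, fix the pairwise coprime integers $g_1=\gcd(b,c)$,
$g_2=\gcd(a,c)$ and $g_3=\gcd(a,b)$. They determine $D=a+b+c$. Since
$g_2g_3$ divides $a$ and $a\equiv D$ modulo $g_1$, the class of $a$ modulo
$G=g_1g_2g_3$ is determined, and so is that of $b$. This leaves
$\cO(d^2/G^2+1)$ triples. As $g_1g_2\le3d$ and $g_1g_3\le3d$, there are
$\cO(d^2)$ choices for $(g_1,g_2,g_3)$, and the total is $\cO(d^2)$.

If $i=2$, fix the coprime integers $g_1=\gcd(a,b)$ and $g_2=\gcd(a+b,c)$.
Since $g_1$ divides $a$ and $g_1g_2$ divides $a+b$, there are at most
$9d^2/(g_1^2g_2)$ pairs $(a,b)$, and each determines $c$. Moreover $g_2$
divides
\[
  D=d+e_1g_1-e_3=a+b+c-e_2g_2,
\]
which lies in $[1,3d]$ and depends only on $g_1$. So the total is at most
\[
  9d^2\sum_{g_1}\frac{1}{g_1^2}\,\frac{\sigma(D)}{D}\ll d^2\log\log d.
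  \qedhere
\]
\end{proof}

\begin{proof}[Proof of the last assertion]
By \eqref{eq:mean}, we have $N(d)\ll d^2$ for infinitely many $d$. In the
other direction, let $d=(k!)^2$ with $k$ large. For each odd integer
$t\le k$, set $D=d/t+1$. The prime factors of $D$ exceed $k$, and there
are at most $2k$ of them since $D\le k^{2k}$. So at least
$(1-1/k)^{2k}D\ge D/16$ integers $n\in[1,D-1]$ are prime to $D$, and half
of these are odd because $D$ is odd. For each such odd $n$, take
\[
  u=x^a,\quad v=x^b,\quad w=x^c
  \quad\text{with}\quad a+b=tn,\quad c=t(D-n).
\]
Since $a+b$ is odd, $1+u$ does not vanish on $Z_{uv}$. Also $Z_{uv}\cap Z_w$
has $\gcd(a+b,c)=t$ elements. So $\Phi_2(u,v,w)$ gives a polynomial of
degree $tD-t=d$. The number of these triples is
$\sum_n(tn-1)\gg tD^2\ge d^2/t$, and they all have sum $d+t$. By
Lemma~\ref{lem:free}, we conclude that
\[
  N(d)\gg\sum_{t\le k,\ t\text{ odd}}\frac{d^2}{t}\gg d^2\log k
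  \gg d^2\log\log d.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:limit}}
\label{sec:limit}

Let $\theta$ be a limit point of Garsia numbers with $|\theta|>1$. By
Lemma~\ref{lem:bijection}, $1/\theta$ is a limit of zeros of functions
$F_{\mu^{(i)}}$, where the $\mu^{(i)}\in\cM$ are distinct measures with
finite support. Passing to a subsequence, we may assume that they converge
weakly to some $\mu\in\cM$. As the Fourier coefficients are bounded by $3$,
the functions converge to $F_\mu$ locally uniformly in the unit disc, and
so
\[
  F_\mu(1/\theta)=0.
\]
We may also assume that all the $\mu^{(i)}$ are of the same kind in
Theorem~\ref{thm:patterns}, with the same function $\Phi_j$ or the same
pattern.

\subsection*{Case (a)}
We may assume that each of $u,v,w$ either is constant or has degree tending
to infinity, the latter occurring at least once. Then $F_\mu$ is obtained
from $\Phi_j$ by setting at least one variable equal to $0$. The functions
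\begin{gather*}
 \Phi_1(u,v,0)=\frac{1-uv}{(1-u)(1-v)},\qquad
 \Phi_2(u,v,0)=\frac{(1+u)(1+v)}{1-uv},\\
 \Phi_3(u,v,0)=(1+u)(1+v)
\end{gather*}
have no zero with $|u|,|v|<1$. By symmetry, the only possibility left is
\[
  F_\mu=\Phi_2(u,0,w)=\frac{1+u-uw}{1-w},
\]
and, since this has a zero in the disc, neither $u$ nor $w$ is $0$. Thus
$\theta$ is a root of $z^{a+c}\pm z^c\pm1$, where $a=\deg u$ and
$c=\deg w$.

\subsection*{Case (b)}
In the notation of Section~\ref{sec:structure}, the Fourier transforms of
the two summands are supported on $a\bZ$ and $b\bZ$. As the measures are
distinct, we may assume that $a$ or $b$ tends to infinity. The
corresponding summand then tends to $2\lambda$ or to $\lambda$. So
$\mu-\lambda$ is a positive measure of mass $2$, and \eqref{eq:herglotz}
gives
\[
  \re F_\mu(x)=\frac12\int_\bT\re\frac{z+x}{z-x}\,d(\mu-\lambda)(z)>0
  \qquad(|x|<1).
\]
This case is therefore impossible.

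\subsection*{Case (c)}
Let $\varphi_i\colon A\to\bZ/n_i\bZ$ define $\mu^{(i)}$. The $n_i$ tend to
infinity, since the measures are distinct. We may assume that, for each
$\alpha\in\supp s$, the residue of least absolute value of
$\varphi_i(\alpha)$ either is a constant $\psi(\alpha)$ or tends to
infinity in absolute value. Let $Y$ be the set of elements of the first
kind, and let $A_1$ be the subgroup that it generates. Any integer relation
among the elements of $Y$ holds modulo each $n_i$ among their images under
$\psi$, so it holds in $\bZ$. Thus $\psi$ extends to a homomorphism
$A_1\to\bZ$, and
\[
  \hmu(j)=\sum_{\alpha\in Y,\ \psi(\alpha)=j}s(\alpha)\qquad(j\in\bZ).
\]
We have $\psi\neq0$ because $F_\mu\ne1$. As $A_1$ has rank at most $1$, we
can write $\psi=a\psi_0$, where $a\ge1$ and $\psi_0$ is one of the two
generators of $\operatorname{Hom}(A_1,\bZ)$. Hence
\begin{equation}
\label{eq:sporadic}
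  F_\mu(x)=1+c_1x^a+\cdots+c_kx^{ka}\qquad(c_k\neq0),
\end{equation}
where $(c_1,\dots,c_k)$ depends only on the pattern, on $Y$ and on
$\psi_0$. We define $\cE$ as the finite set of all polynomials
$E=z^k+c_1z^{k-1}+\cdots+c_k$ which arise in this way. Then
$E(\theta^a)=0$ for some $E\in\cE$. Note that, since $\mu$ is positive, we
have
\[
  p_E(z):=3+\sum_{j=1}^kc_j(z^j+z^{-j})\ge0\qquad(z\in\bT).
\]

\subsection*{The converse}
Let $\theta$ be a root, with $|\theta|>1$, of a polynomial as in (i) or
(ii). In the first case, choose signed monomials $u,w$ such that $1+u-uw$
vanishes at $1/\theta$, and let $\mu^{(i)}$ be the measure $\mu_2$ of
Lemma~\ref{lem:regular} with $v=x^i$. In the second case, let
$\mu^{(i)}=p_E(z^a)\nu_i$, which belongs to $\cM$ for $i>ka$. Then
$F_{\mu^{(i)}}$ converges locally uniformly to $\Phi_2(u,0,w)$, or to the
polynomial \eqref{eq:sporadic}. By Hurwitz's theorem, $\theta$ is a limit
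of roots $\theta_i$ of the corresponding Garsia polynomials. These
polynomials are irreducible and their degrees tend to infinity, so
$\theta_i\neq\theta$ for large $i$. Thus $\theta$ is a limit point.\qed

\section{Applications}

We first return to the real numbers to which Garsia's theorem on Bernoulli
convolutions applies. For $m>n\ge1$, let $\theta_{m,n}$ denote the positive
root of $z^m-z^n-1$.

\begin{theorem}
For $d\ge3$, there are $\cO(d^2\log\log d)$ real Garsia numbers of degree
$d$. The set of Garsia numbers in $(1,2]$ has countable closure, and so it
is nowhere dense. For each $r>1$, it has finitely many limit points in
$[r,2]$. Each of its limit points other than $1$ is either some
$\theta_{m,n}$, or has the form $\alpha^{1/a}$ with $a\ge1$ and $\alpha$ in
a fixed finite set.
\end{theorem}

\begin{proof}
Let $\mu$ correspond to a Garsia polynomial $P$. By \eqref{eq:GS}, we have
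\[
  F_\mu(x)=-2+\sum_{t=1}^L\pm\frac{x^{k_t}}{1-x^{n_t}}.
\]
So $P^*$ divides a non-zero polynomial with at most $(L_0+1)2^{L_0}$
terms. By Descartes' rule of signs, $P$ has $\cO(1)$ real roots, and the
first assertion follows from Theorem~\ref{thm:count}. The others follow
from Theorem~\ref{thm:limit}, since $z^m-z^n-1$ is the only one of the four
trinomials $z^m\pm z^n\pm1$ with a root in $(1,\infty)$.
\end{proof}

Following \cite{ZP}, a \textsl{$2$-attractor} in $\bR^d$ is a set
\[
  \Big\{\sum_{j\ge1}M^{-j}\mathbf e_j\,;\ \mathbf e_j\in\mathcal D\Big\},
\]
where $M$ is an integer matrix of determinant $\pm2$ with all eigenvalues
of absolute value greater than $1$, and $\mathcal D$ is a set of
representatives of the two classes of $\bZ^d/M\bZ^d$. The next result
replaces the subexponential upper bound of \cite{Du} for the number of
these sets.

\begin{theorem}
For $d\ge3$, there are $\cO(d^2\log\log d)$ two-digit attractors of the
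above form in $\bR^d$, up to affine equivalence.
\end{theorem}

\begin{proof}
As observed in \cite{ZP}, the attractor is determined up to affine
equivalence by the characteristic polynomial $P$ of $M$. Indeed, after a
translation, we may assume that $\mathcal D=\{0,\mathbf e\}$. Since $P$ is
a Garsia polynomial, it is irreducible, so
$\mathbf e,M\mathbf e,\dots,M^{d-1}\mathbf e$ form a basis of $\bR^d$. In
that basis, $M$ is the companion matrix of $P$. We conclude by
Theorem~\ref{thm:count}.
\end{proof}

\end{document}
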